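\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{ia}{Corollary \ref{cor:Fnef}}
\newtheorem*{ib}{Corollary \ref{cor:transitive}}
\newtheorem*{ic}{Theorem \ref{thm:moving}}
\newtheorem*{id}{Theorem \ref{thm:converse}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\title{F-nef divisors are asymptotically effective}
\author{Claude}
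\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a family of moving curve classes on $\Mbar_{0,n}$ which, among the divisors that are nonnegative on F-curves with two singleton parts, cuts out the pseudo-effective cone up to an explicit error. It follows that F-nef divisors, which need not be nef, are effective up to the same error. For F-nef divisors with transitive symmetry we also obtain pseudo-effectivity after multiplying the Kapranov degree by an absolute constant. Whether every F-nef divisor is pseudo-effective remains open.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has two aims. One is to describe a full-dimensional part of the pseudo-effective cone of $\Mbar_{0,n}$ by explicit inequalities, up to an error that is of lower order for large $n$. The other is to see how much of the F-conjecture survives when ``nef'' is weakened to ``effective''. We begin with the latter, which needs less notation. We work over $\C$, with $n\ge4$ and with real divisor classes. A class is \emph{effective} if it is a nonnegative combination of classes of prime divisors.

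An \emph{F-curve} is a one-dimensional boundary stratum of $\Mbar_{0,n}$. Its class is determined by a partition of the marks into four parts. A divisor is \emph{F-nef} if it has nonnegative degree on every F-curve. The F-conjecture \cite[Conj.~0.2]{GKM} predicted that F-nef divisors are nef, and its strong form \cite[Question~0.13]{GKM} that they are effective combinations of boundary divisors. Pixton \cite{Pixton} disproved the strong form, using a nef divisor. Alexeev has recently disproved the conjecture itself, in characteristic zero \cite{Alexeev0} and in positive characteristic \cite{AlexeevP}. The two conjectures have a common consequence that these counterexamples leave undecided.

\begin{question}
Is every F-nef divisor on $\Mbar_{0,n}$ pseudo-effective?
\end{question}

The answer is yes for $n\le8$, by Fedorchuk and Mellit \cite{FM}, and for $S_m$-invariant divisors with $m\ge n-3$, by Fontanari \cite{Fontanari}. Both results are proved by writing the divisor as an effective combination of boundary divisors, which Pixton's example rules out in general. We do not settle the Question. We answer it for all $n$ up to an error term, in two different senses.

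Call an F-curve \emph{elementary} if at least two of its parts are singletons, and let $K(D)$ be the largest degree of $D$ on an elementary F-curve. Let $\kappa$ be the first kappa class, which has degree one on every F-curve.

\begin{ia}
If $D$ is F-nef on $\Mbar_{0,n}$, then $D+10\,K(D)\sqrt{n\log n}\;\kappa$ is effective.
\end{ia}

For comparison, the obvious estimate makes $D+t\kappa$ effective for $t$ of order $K(D)\,n$. To make $D+t\kappa$ nef, one may need $t$ of order $K(D)\,n^2$ (Remark \ref{rem:scales}).

In the second result the error does not grow with $n$. Single out a mark $\infty$ on $\Mbar_{0,n+1}$, and let $\psi$ be its cotangent class. The \emph{Kapranov degree} of a divisor is its degree on a general line in the model $\Mbar_{0,n+1}\to\P^{n-2}$ defined by $\psi$.

\begin{ib}[Part (1)]
Let $D$ be an F-nef divisor on $\Mbar_{0,n+1}$ of Kapranov degree $d$. If $D$ is invariant under a transitive group of permutations of the $n$ marks other than $\infty$, then $D+221\,d\,\psi$ is pseudo-effective.
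\end{ib}

A single $n$-cycle is enough symmetry here. Theorem \ref{thm:constant} gives a version for arbitrary F-nef divisors.

We now turn to the first aim. The effective cone of $\Mbar_{0,n}$ is not generated by boundary divisors once $n\ge6$, as shown by Keel and Vermeire \cite{Vermeire}. It has many further extremal rays \cite{CT}, and its closure is not polyhedral for $n\ge10$ \cite{CLTU}. Its $S_n$-invariant part, on the other hand, is generated by boundary divisors, by Keel and McKernan \cite{KM}. We extend their inequalities as follows. For $p\in[0,1]^n$, let $V_p$ be the random set of marks that contains each $i$ independently with probability $p_i$. There is a curve class $C_p$ whose degree on the boundary divisor $\delta_{I|J}$ is
\begin{equation}\label{eq:Cp}
C_p\cdot\delta_{I|J}=\Pr(V_p=I)+\Pr(V_p=J)+\frac12\sum_{\{i,j\}\in\{I,J\}}(p_i-p_j)^2.
\end{equation}

\begin{ic}
If $D$ is pseudo-effective, or if $D$ is F-nef, then $D\cdot C_p\ge0$ for all $p\in[0,1]^n$.
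\end{ic}

Our main theorem is an approximate converse.

\begin{id}[Part (1)]
If $D$ has nonnegative degree on all elementary F-curves and on all $C_p$, then $D+10\,K(D)\sqrt{n\log n}\;\kappa$ is effective.
\end{id}

Both main results are proved by counting polynomials. A divisor determines a polyhedron, and it is effective when some translation-invariant polynomial of the right degree has all its exponents in that polyhedron. For the divisors we consider, the vertices of the polyhedron are known from the work of Edmonds \cite{Edmonds} and Shapley \cite{Shapley71}. To prove Theorem \ref{thm:converse} we show that almost every lattice point of a suitable box lies close to the polyhedron. Combining a dimension count with the law of large numbers in this way goes back at least to Roth's auxiliary polynomial \cite{Roth}. For Theorem \ref{thm:constant} we impose one condition for each mark, and combine the conditions by an analogue of Harris's inequality \cite{Harris} for homogeneous ideals.

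Section \ref{sec:background} translates divisors into set functions and collects the facts about them that we need. Section \ref{sec:moving} constructs the classes $C_p$, and Section \ref{sec:converse} proves the converse. Section \ref{sec:correlation} proves the correlation inequality, which is applied to F-nef divisors in Section \ref{sec:constant}.

\section{Divisors as set functions}\label{sec:background}

Let $V=\{1,\dots,n\}$. We label the marks of $\Mbar_{0,n+1}$ by $V\cup\{\infty\}$, and let $\pi\colon\Mbar_{0,n+1}\to\Mbar_{0,n}$ forget $\infty$. For $I\subset V$ with $2\le|I|\le n-1$, let $\delta_I\subset\Mbar_{0,n+1}$ be the boundary divisor separating $I$ from the other marks. For $x\in\R^V$ we write $x(I)=\sum_{i\in I}x_i$.

\subsection{Kapranov's model}
By \cite{Kapranov}, $\Mbar_{0,n+1}$ is the iterated blow-up of $\P(\C^V/\C(1,\dots,1))$ along the diagonals $\{z_i=z_j\text{ for all }i,j\in I\}$ with $3\le|I|\le n-1$. The hyperplane class is $\psi$, and the exceptional divisors are the corresponding $\delta_I$. Every divisor class is therefore uniquely of the form
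\[
D_f=f(V)\,\psi-E_f,\qquad E_f=\sum_{3\le|I|\le n-1}f(I)\,\delta_I,
\]
where $f$ is a real function on the subsets of $V$ that vanishes on sets of size at most two. The Kapranov degree of $D_f$ is $f(V)$.

Let $R\subset\C[z_1,\dots,z_n]$ be the ring of polynomials invariant under simultaneous translation of the variables. For a nonzero homogeneous $P\in R$, put
\[
\ord_IP=\min\{x(I): z^x\text{ occurs in }P\}.
\]
This is the multiplicity of $P$ along the diagonal of $I$. Indeed, $(z_i-z_j:i,j\in I)^s$ is contained in $(z_i:i\in I)^s$, and translating all variables by $-z_j$, for some $j\in I$, carries the second ideal into the first while fixing $P$. Taking strict transforms and pushing forward, we obtain the following.

\begin{fact}\label{fact:poly}
\begin{enumerate}
\item If a nonzero homogeneous $P\in R$ has $\deg P\le d$ and $\ord_IP\ge f(I)$ for all $I$, then $d\psi-E_f$ is effective.
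\item If $D_f$ is the class of an effective integral divisor, then some nonzero homogeneous $P\in R$ of degree $f(V)$ has $\ord_IP\ge f(I)$ for all $I$.
\end{enumerate}
\end{fact}

\begin{ex}\label{ex:vandermonde}
The polynomial $\prod_{i<j}(z_i-z_j)$ shows that $\binom n2\psi-\sum_{3\le|I|\le n-1}\binom{|I|}2\delta_I$ is effective.
\end{ex}

\subsection{Marginals}
For $r\in V$ and $A\subseteq V\setminus\{r\}$, put
\[
g_r(A)=f(A\cup\{r\})-f(A),\qquad m_r=g_r(V\setminus\{r\}).
\]
A set function is \emph{supermodular} if all its marginals $g_r$ are nondecreasing. An ordering of $V$ determines a \emph{greedy vector}, whose $r$-th entry is the value of $g_r$ on the set of predecessors of $r$. The entries of a greedy vector add up to $f(V)$.

\begin{fact}[\cite{Edmonds,Shapley71}]\label{fact:greedy}
Let $f$ be a supermodular function on the subsets of a finite set, with $f(\emptyset)=0$. A vector $x$ satisfies $x(I)\ge f(I)$ for all $I$ if and only if $x$ is coordinatewise at least some convex combination of greedy vectors.
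\end{fact}

The F-curve classes of $\Mbar_{0,n+1}$ correspond to triples of disjoint nonempty sets $A,B,C\subset V$, with $\infty$ in the fourth part. The degree of $D_f$ on such a curve is (see \cite[\S2]{FM})
\begin{equation}\label{eq:Fdegree}
f(A\cup B\cup C)-f(A\cup B)-f(A\cup C)-f(B\cup C)+f(A)+f(B)+f(C).
\end{equation}
For $C=\{r\}$ this equals $g_r(A\cup B)-g_r(A)-g_r(B)$. So if $D_f$ is F-nef, then each $g_r$ is \emph{superadditive}:
\begin{equation}\label{eq:superadditive}
g_r(A\cup B)\ge g_r(A)+g_r(B)\qquad\text{whenever }A\cap B=\emptyset.
\end{equation}
Since $g_r$ vanishes on sets of size at most one, it is then nonnegative and nondecreasing, and $f$ is supermodular.

\begin{notation}
For $t\in[0,1]$, let $V_t$ contain each mark independently with probability $t$. Inside $g_r$, the mark $r$ is always omitted from $V_t$. Put
\[
\gamma_r(t)=\E\,g_r(V_t),\qquad\phi_r=\int_0^1\gamma_r(t)\,dt.
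\]
Order $V$ by independent uniform times $T_j\in[0,1]$. Given $T_r=t$, the $r$-th entry of the greedy vector has mean $\gamma_r(t)$. Thus $(\phi_r)$ is the average of the greedy vectors, known as the \emph{Shapley value} of $f$ \cite{Shapley53}, and $\sum_r\phi_r=f(V)$.
\end{notation}

\begin{ex}
Let $n=4$ and let $D$ be the class of a point of $\Mbar_{0,4}$. Then $\pi^*D=2\psi-\sum_{|I|=3}\delta_I$ is the class of conics through four points, such as $(z_1-z_2)(z_3-z_4)=0$. Here $g_r(A)=1$ exactly when $|A|\ge2$. Hence $m_r=1$, $\gamma_r(t)=3t^2-2t^3$ and $\phi_r=\frac12$.
\end{ex}

\begin{lemma}\label{lem:decay}
If $D_f$ is F-nef, then $\phi_r\le m_r/2$ for all $r$, and $\E f(V_p)\le\sum_r\phi_rp_r^2$ for all $p\in[0,1]^V$.
\end{lemma}

\begin{proof}
By \eqref{eq:superadditive}, we have $\gamma_r(t)\ge\gamma_r(s)+\gamma_r(t-s)$ for $0\le s\le t\le1$. Let $\Gamma_r(t)=\int_0^t\gamma_r$. Integrating over $s$ gives $t\gamma_r(t)\ge2\Gamma_r(t)$. At $t=1$ this is the first claim. It also shows that $\Gamma_r(t)/t^2$ is nondecreasing, so $\Gamma_r(t)\le\phi_rt^2$.

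Now take $V_p=\{r:T_r\le p_r\}$, and let $Y$ be the greedy vector for the times $T_j$. Fact \ref{fact:greedy} gives $f(V_p)\le Y(V_p)$, and $\E\,Y(V_p)=\sum_r\Gamma_r(p_r)$.
\end{proof}

\section{A family of moving curve classes}\label{sec:moving}

\begin{definition}
For $p\in[0,1]^V$, the curve class $C_p$ on $\Mbar_{0,n}$ is defined by
\begin{equation}\label{eq:defCp}
D\cdot C_p=\frac12\sum_{r\in V}m_rp_r^2-\E f(V_p),\qquad\text{where }\pi^*D=D_f.
\end{equation}
\end{definition}

To recover \eqref{eq:Cp}, recall that $\pi^*\delta_{I|J}=\delta_I+\delta_J$, and evaluate the right side of \eqref{eq:defCp} on $\delta_I$. If $3\le|I|\le n-2$, the function of $\delta_I$ is $-1$ at $I$ and zero elsewhere, and the value is $\Pr(V_p=I)$. If $I=\{i,j\}$, the function is the indicator of the sets that properly contain $I$, and the value is $\frac12(p_i^2+p_j^2)-p_ip_j+\Pr(V_p=I)$.

\begin{thm}\label{thm:moving}
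If a divisor $D$ on $\Mbar_{0,n}$ is pseudo-effective or F-nef, then $D\cdot C_p\ge0$ for all $p\in[0,1]^V$.
\end{thm}

\begin{remark}
When all $p_i$ are equal, the pseudo-effective case follows from \cite{KM} by averaging over $S_n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:moving}]
The map $\pi$ sends each F-curve to an F-curve or to a point. So if $D$ is F-nef then $\pi^*D$ is F-nef, and Lemma \ref{lem:decay} applies.

For the other case we may assume that $D$ is an effective integral divisor. Write $\pi^*D=D_f$ and take $P$ as in Fact \ref{fact:poly}(2). The degree of $P$ in $z_r$ is $f(V)-\ord_{V\setminus\{r\}}P\le m_r$. The class $D_f$ has degree zero on the fibers of $\pi$, that is,
\begin{equation}\label{eq:weightzero}
0=(n-2)f(V)-\sum_rf(V\setminus\{r\})=\sum_rm_r-2f(V).
\end{equation}
View $P$ as a section of $\mathcal O(m_1,\dots,m_n)$ on $(\P^1)^n$. It is translation-invariant and has weight zero by \eqref{eq:weightzero}. Hence it is $\mathrm{SL}_2$-invariant.

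Let $U(\rho)$ be the average of $\log|P|$ over the torus $\{|z_j|=e^{\rho_j}\text{ for all }j\}$. This is the Ronkin function of $P$. It is convex, and its gradient, wherever it exists, lies in the Newton polytope of $P$ \cite{PR}. By Jensen's formula, $\partial_rU(\rho)$ is the number of zeros of $z_r\mapsto P(z)$ in the disc $|z_r|<e^{\rho_r}$, averaged over the arguments of the other variables.

Choose $z_1,\dots,z_n$ independently from the $\mathrm{SU}(2)$-invariant probability measure on $\P^1$. Let $t_r$ be the measure of the disc of radius $|z_r|$ about $0$. The $t_r$ are independent and uniform in $[0,1]$. Let $x=\nabla U(\log|z_1|,\dots,\log|z_n|)$, which exists almost surely.

Since $P$ is invariant, the zero divisor of $z_r\mapsto P(z)$, averaged over the other variables, is an $\mathrm{SU}(2)$-invariant measure of mass $m_r$. Therefore $\E[x_r\mid t_r]=m_rt_r$. The set $I=\{r:t_r\le p_r\}$ has the law of $V_p$, and $f(I)\le\ord_IP\le x(I)$. Taking expectations,
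\[
\E f(V_p)\le\sum_r\int_0^{p_r}m_rt\,dt=\frac12\sum_rm_rp_r^2.\qedhere
\]
\end{proof}

\section{Asymptotic description of the effective cone}\label{sec:converse}

In this section we prove that the inequalities of Theorem \ref{thm:moving} are nearly sufficient. For $k\ge3$, let $K_k(D)$ be the largest degree of $D$ on an F-curve with parts $\{i\},\{j\},A,B$, where $|A|\le k-2$.

\begin{thm}\label{thm:converse}
Suppose that a divisor $D$ on $\Mbar_{0,n}$ has nonnegative degree on all elementary F-curves and on all $C_p$. Then:
\begin{enumerate}
\item the class $D+10\,K(D)\sqrt{n\log n}\;\kappa$ is effective;
\item for every integer $k\ge3$, the class $\pi^*D+\theta\binom n2\psi$ is effective, where
\[
\theta=\max\Bigl\{K_k(D),\ \frac{4K(D)\sqrt{n\log n}}{k}\Bigr\}.
\]
\end{enumerate}
\end{thm}

Together with Theorem \ref{thm:moving}, this gives:

\begin{cor}\label{cor:Fnef}
If $D$ is F-nef on $\Mbar_{0,n}$, then $D+10\,K(D)\sqrt{n\log n}\;\kappa$ is effective. The conclusion of Theorem \ref{thm:converse}(2) holds as well.
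\end{cor}

For the rest of the section, $D$ is as in Theorem \ref{thm:converse}, $\pi^*D=D_f$, and $K=K(D)$. By \eqref{eq:Fdegree}, the difference $g_r(A\cup\{j\})-g_r(A)$ is the degree of $D$ on the F-curve with parts $\{r\}$, $\{j\}$, $A$ and the rest of $V$. It is zero if one of the last two sets is empty. Hence
\begin{equation}\label{eq:lipschitz}
0\le g_r(A\cup\{j\})-g_r(A)\le K.
\end{equation}
In particular $f$ is supermodular and $0\le m_r\le K(n-1)$. Summing these differences gives
\begin{equation}\label{eq:smallsets}
f(I)\le K_k(D)\binom{|I|}2\qquad\text{for }|I|\le k.
\end{equation}
If $K=0$ then $f=0$ and there is nothing to prove. We therefore rescale $D$ so that $K=1$.

\begin{notation}
Put $M_r=\lfloor m_r\rfloor+1\le n$, and let $Q=\prod_r\{0,\dots,M_r-1\}$. Put $L=\frac12+\sqrt{2n\log n}$. Since $n\ge4$, we have $L\le\frac53\sqrt{n\log n}$. Call $x\in Q$ \emph{good} if $x(I)\ge f(I)-L|I|$ for all $I\subseteq V$.
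\end{notation}

\begin{lemma}\label{lem:good}
At most $|Q|/n^3$ points of $Q$ fail to be good.
\end{lemma}

\begin{proof}
Let $X$ be a uniformly random point of $Q$. On the subsets $S$ of $\widehat V=\{(r,i):r\in V,\ 0\le i<M_r\}$, define
\[
\widehat f(S)=\E\,f\bigl(\{r:(r,X_r)\in S\}\bigr).
\]
This is an average of supermodular functions, so it is supermodular. If $S$ has $s_r$ elements with first coordinate $r$, then $\widehat f(S)=\E f(V_p)$ with $p_r=s_r/M_r$. The inequality $D\cdot C_p\ge0$ and the bound $m_r\le M_r$ give
\[
\widehat f(S)\le\sum_r\frac{s_r^2}{2M_r}\le\sum_{(r,i)\in S}\frac{i+\frac12}{M_r}.
\]
By Fact \ref{fact:greedy}, there is a random ordering $\sigma$ of $\widehat V$ whose greedy vector has, for every $(r,i)$, expected entry at most $(i+\frac12)/M_r$.

For $x\in Q$, define
\[
y_r(x)=\E_\sigma\,g_r\bigl(\{j:(j,x_j)\text{ precedes }(r,x_r)\text{ in }\sigma\}\bigr).
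\]
The vector $y(x)$ is an average of greedy vectors of $f$, so its entries over any $I$ add up to at least $f(I)$. Adding $(r,i)$ to a set $S$ affects the random set in the definition of $\widehat f$ only when $X_r=i$. Hence the expected greedy entry of $\widehat f$ at $(r,i)$ equals $\E[y_r(X)\mid X_r=i]/M_r$, and
\[
\E[y_r(X)\mid X_r=i]\le i+\tfrac12.
\]

By \eqref{eq:lipschitz}, changing one coordinate $x_j$ with $j\ne r$ changes $y_r(x)$ by at most $1$. McDiarmid's inequality \cite{McDiarmid} says that such a function of $n-1$ independent variables exceeds its mean by $s$ with probability at most $\exp(-2s^2/(n-1))$. Condition on $X_r$ and take $s=\sqrt{2n\log n}$. We get
\[
\Pr\bigl(y_r(X)>X_r+L\bigr)\le n^{-4}.
\]
If none of these $n$ events occurs, then $X$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We first construct a polynomial, and then deduce the two statements from it.

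\medskip
\noindent\textsc{Step I.}
Let $W$ be the span of the monomials $z^x$ with $x\in Q$, and let $N=\sum_r(M_r-1)$. Then $N+1\le n^2$, and $N\le\sum_rm_r=2f(V)$ by \eqref{eq:weightzero}. The operator $\partial=\sum_r\partial/\partial z_r$ preserves $W$, and its kernel there is $W\cap R$. Since $\partial^{N+1}=0$ on $W$,
\[
\dim(W\cap R)\ge\frac{|Q|}{N+1}>\frac{|Q|}{n^3}.
\]
By Lemma \ref{lem:good}, some nonzero $P\in W\cap R$ involves only good exponents. Passing to a homogeneous component, we may assume that $P$ is homogeneous.

The space $W$ is a tensor product of irreducible representations of $\mathfrak{sl}_2$, in which $\partial$ is the lowering operator and degree $e$ has weight $2e-N$. A lowest weight vector has nonpositive weight, so $\deg P\le N/2\le f(V)$. By Fact \ref{fact:poly}(1), the class
\begin{equation}\label{eq:nearly}
f(V)\,\psi-\sum_{3\le|I|\le n-1}\max\{f(I)-L|I|,\,0\}\,\delta_I
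\end{equation}
is effective.

\medskip
\noindent\textsc{Step II.}
Adding boundary divisors to \eqref{eq:nearly} shows that
\[
\pi^*D+L\sum_{2\le|I|\le n-1}|I|\,\delta_I
\]
is effective. We intersect this class with $\psi$, which is basepoint free, and push forward by $\pi$. The degree of $\psi$ on a component of a fiber of $\pi$ is the number of special points on it minus two. So $\pi_*(\psi\cdot\pi^*D)=(n-2)D$, and $\pi_*(\psi\cdot\delta_I)=(|J|-1)\delta_{I|J}$ when $J=V\setminus I$ has at least two elements. If $|I|=n-1$, then $\psi\cdot\delta_I=0$. Thus
\[
(n-2)D+L\sum_{I|J}\bigl(|I|(|J|-1)+|J|(|I|-1)\bigr)\delta_{I|J}
\]
is effective. The coefficient in parentheses is at most $4(|I|-1)(|J|-1)$. Using the standard formula
\[
\kappa=\sum_{I|J}\frac{(|I|-1)(|J|-1)}{n-1}\,\delta_{I|J},
\]
we conclude that $D+4L\frac{n-1}{n-2}\kappa$ is effective. As $4L\frac{n-1}{n-2}\le6L\le10\sqrt{n\log n}$, this proves (1).

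\medskip
\noindent\textsc{Step III.}
Add to \eqref{eq:nearly} the class of Example \ref{ex:vandermonde}, multiplied by $\theta$. If $|I|\le k$, then $\theta\binom{|I|}2\ge f(I)$ by \eqref{eq:smallsets}. If $|I|>k$, then $\theta\binom{|I|}2\ge\theta k|I|/2\ge L|I|$. In both cases the sum has multiplicity at least $f(I)$ along $\delta_I$. This proves (2).
\end{proof}

\begin{remark}\label{rem:scales}
Example \ref{ex:vandermonde} and the bound $f(I)\le K\binom{|I|}2$ show directly that $\pi^*D+K\binom n2\psi$ is effective. Since $\pi_*\psi^2=\kappa$, this makes $D+t\kappa$ effective for $t=K\binom n2/(n-2)$. This is the obvious estimate mentioned in the introduction.

Nefness requires a much larger $t$. By \cite[Cor.~1.2]{Alexeev0}, there is an F-nef divisor $D_0$ on some $\Mbar_{0,n_0}$ that is not nef. Divide $n=n_0s$ marks into $n_0$ groups of size $s$. Put $D=s^{2-n_0}\sum_\tau\pi_\tau^*D_0$, where $\pi_\tau$ runs over the forgetful maps that keep one mark from each group. Then $D$ is F-nef. At most $s^{n_0-2}$ of these maps keep two given marks, so $K(D)\le K(D_0)$. Attaching each group as a fixed tail embeds $\Mbar_{0,n_0}$ in $\Mbar_{0,n}$, and $D+t\kappa$ restricts to $s^2D_0+t\kappa$. Hence $D+t\kappa$ is nef only if $t\ge cn^2$, where $c>0$ depends only on $D_0$.
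\end{remark}

\section{A correlation inequality for homogeneous ideals}\label{sec:correlation}

The count in Section \ref{sec:converse} needs almost all exponents to be good. We now prove an inequality that lets us impose many conditions at once, each of which may fail half of the time. It serves the same purpose as the quantum local lemma of \cite{AKS}, but does not require the conditions to involve few variables.

Recall that $R$ is a polynomial ring in $n-1$ variables. Fix $0<q<1$. For a finitely generated graded module $A$ over a polynomial ring, let $h(A)=\sum_e(\dim A_e)q^e$. For a homogeneous ideal $J\subseteq R$, put
\[
\mu(J)=(1-q)^{n-1}h(J).
\]
Let $X$ be a vector of $n-1$ independent variables with $\Pr(X_j=s)=(1-q)q^s$ for $s\ge0$. If $J$ is a monomial ideal in some system of linear coordinates, then $\mu(J)$ is the probability that the monomial with exponent $X$ lies in $J$.

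\begin{prop}\label{prop:harris}
For all homogeneous ideals $J,J'\subseteq R$, we have $\mu(J\cap J')\ge\mu(J)\,\mu(J')$.
\end{prop}

For two ideals that are monomial in the same coordinates, this is Harris's inequality \cite{Harris}. We will need it for different coordinates. The proof is the classical reduction to the diagonal.

\begin{proof}
For a linear form $\ell$, we have $\dim(A/\ell A)_e\ge\dim A_e-\dim A_{e-1}$, and hence $h(A/\ell A)\ge(1-q)h(A)$. The ring $R/(J+J')$ is the quotient of $R/J\otimes_\C R/J'$ by $n-1$ linear forms. Therefore
\[
h\bigl(R/(J+J')\bigr)\ge(1-q)^{n-1}h(R/J)\,h(R/J').
\]
Multiplying by $(1-q)^{n-1}$ gives $1-\mu(J+J')\ge(1-\mu(J))(1-\mu(J'))$. Now use $\mu(J\cap J')=\mu(J)+\mu(J')-\mu(J+J')$.
\end{proof}

\begin{cor}\label{cor:degree}
Let $q=1-1/N$ with $N>1$, and let $J_1,\dots,J_n\subseteq R$ be homogeneous ideals with $\mu(J_r)\ge\frac12$. Then $\bigcap_rJ_r$ contains a nonzero homogeneous polynomial of degree at most $4nN\log2$.
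\end{cor}

\begin{proof}
The intersection $J$ has $\mu(J)\ge2^{-n}$, so it is nonzero. Let $d$ be its least degree. By Markov's inequality,
\[
2^{-n}\le\mu(J)\le\Pr\Bigl(\sum_jX_j\ge d\Bigr)\le q^{d/2}\,\E\,q^{-\sum_jX_j/2}=q^{d/2}(1+\sqrt q)^{n-1}\le2^n\exp\Bigl(-\frac d{2N}\Bigr).
\]
Taking logarithms gives the bound.
\end{proof}

\section{Effectivity up to a constant factor}\label{sec:constant}

\begin{thm}\label{thm:constant}
Let $D_f$ be F-nef on $\Mbar_{0,n+1}$, and let $\phi=\max_r\phi_r$. Then $222\,n\phi\,\psi-E_f$ is pseudo-effective.
\end{thm}

Recall that the $\phi_r$ add up to the Kapranov degree. So the theorem loses only a constant factor whenever the largest $\phi_r$ is comparable to their average. Let $\lambda$ denote the class of a general line in Kapranov's model.

\begin{cor}\label{cor:transitive}
Let $G$ be a transitive group of permutations of $V$.
\begin{enumerate}
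\item If $D$ is a $G$-invariant F-nef divisor on $\Mbar_{0,n+1}$ of Kapranov degree $d$, then $D+221\,d\,\psi$ is pseudo-effective.
\item If $C$ is a $G$-invariant moving curve class on $\Mbar_{0,n+1}$, then $C+221(\psi\cdot C)\lambda$ is a nonnegative combination of F-curves.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), every $\phi_r$ equals $d/n$. For (2), let $D$ be any F-nef divisor, and apply (1) to its average over $G$. Averaging changes neither $D\cdot C$ nor $d=D\cdot\lambda$, so $D\cdot\bigl(C+221(\psi\cdot C)\lambda\bigr)\ge0$. The claim follows by duality of polyhedral cones.
\end{proof}

We now prepare the proof of Theorem \ref{thm:constant}. The F-nef cone is rational polyhedral and the pseudo-effective cone is closed, so we may assume that $f$ is rational and nonzero. After scaling, $f$ has integer values and $\phi$ is a positive integer.

\begin{notation}
Put $M=10\phi$, $N=8M$ and $q=1-1/N$. For $A\subseteq V\setminus\{r\}$, put
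\[
\Phi_r(A)=\int_0^1\E\,g_r(A\cup V_t)\,dt.
\]
This is the expected $r$-th entry of the greedy vector when $A$ comes first and the other marks follow in uniformly random order.
\end{notation}

\begin{lemma}\label{lem:linear}
For $A,B\subseteq V\setminus\{r\}$, we have $\Phi_r(A\cup B)\le(|B|+1)\,\Phi_r(A)$.
\end{lemma}

\begin{proof}
Since $g_r\ge0$, restricting to the event $B\subseteq V_t$ gives
\[
\E\,g_r(A\cup V_t)\ge t^{|B|}\,\E\,g_r(A\cup B\cup V_t).
\]
Both factors on the right are nondecreasing in $t$. By Chebyshev's integral inequality, the integral of their product is at least the product of their integrals.
\end{proof}

\begin{definition}
Let $U_r$ be the set of $x\in\Z_{\ge0}^{V\setminus\{r\}}$ that satisfy both
\begin{align}
g_r(\{j:x_j\le2s\})&\le s\quad\text{for all integers }0\le s<M,\tag{$A$}\label{eq:A}\\
\Phi_r(\{j:x_j<2M\})&\le M/2.\tag{$B$}\label{eq:B}
\end{align}
Increasing a coordinate of $x$ preserves both conditions. So the products $\prod_{j\ne r}(z_j-z_r)^{x_j}$ with $x\in U_r$ span a homogeneous ideal $J_r\subseteq R$.
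\end{definition}

The next lemma uses the covering argument familiar from maximal inequalities for superadditive processes; compare \cite{Kingman}.

\begin{lemma}\label{lem:half}
We have $\mu(J_r)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $T_j$, for $j\ne r$, be independent and uniform in $\{0,\dots,N-1\}$. We have $\Pr(X_j<s)=1-q^s\le s/N$, so we may couple the variables so that $X_j\ge T_j$. Hence $\mu(J_r)=\Pr(X\in U_r)\ge\Pr(T\in U_r)$.

Call $a\in\{0,\dots,2M-1\}$ \emph{heavy} if there is an integer $\ell$ with $1\le\ell\le2M$ and
\[
g_r(\{j:a\le T_j<a+\ell\})>\ell/2.
\]
If $T$ violates \eqref{eq:A} at $s$, then the left side of \eqref{eq:A} is at least $s+1$, so $0$ is heavy with $\ell=2s+1$. The law of $T$ is invariant under cyclic shifts, so every $a$ is heavy with the same probability $\varpi$.

Choose a window $[a,a+\ell)$ as above for the least heavy $a$, then one for the least heavy point beyond that window, and so on. These windows are disjoint, lie in $[0,4M)$, and cover all heavy points. By \eqref{eq:superadditive}, half the number of heavy points is at most $g_r(\{j:T_j<4M\})$. Taking expectations, and using that $\gamma_r$ is nonnegative and nondecreasing,
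\[
M\varpi\le\gamma_r(\tfrac12)\le2\phi.
\]
So \eqref{eq:A} fails with probability at most $\frac15$.

The set $\{j:T_j<2M\}$ has the law of $V_{1/4}$, and
\[
\E\,\Phi_r(V_{1/4})=\int_0^1\gamma_r\bigl(\tfrac14+\tfrac34t\bigr)\,dt\le\tfrac43\phi.
\]
By Markov's inequality, \eqref{eq:B} fails with probability at most $\frac4{15}$. Finally, $\frac15+\frac4{15}<\frac12$.
\end{proof}

\begin{lemma}\label{lem:orders}
If $P\in\bigcap_rJ_r$ is nonzero and homogeneous, then $\ord_IP\ge f(I)$ for all $I\subseteq V$.
\end{lemma}

\begin{proof}
Let $z^y$ occur in $P$, and put $\Lambda=\{j:y_j<M\}$. Order $V$ by listing $\Lambda$ first, by nondecreasing $y_j$, and then the other marks in uniformly random order. Let $w$ be the expected greedy vector. By Fact \ref{fact:greedy}, it suffices to show that $w_r\le y_r$ for each $r$.

Since $P\in J_r$, the monomial $z^y$ occurs in $\prod_{j\ne r}(z_j-z_r)^{x_j}$ for some $x\in U_r$. Thus
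\begin{equation}\label{eq:move}
y_j\le x_j\quad\text{for }j\ne r,\qquad\text{and}\qquad y_r=\sum_{j\ne r}(x_j-y_j).
\end{equation}

\medskip
\noindent\textbf{Case 1: $y_r<M$.}
Every predecessor $j$ of $r$ has $y_j\le y_r$, and hence $x_j\le2y_r$ by \eqref{eq:move}. Condition \eqref{eq:A} with $s=y_r$ gives $w_r\le y_r$.

\medskip
\noindent\textbf{Case 2: $y_r\ge M$.}
Here $w_r=\Phi_r(\Lambda)$. Let $A=\{j:x_j<2M\}$ and $B=\Lambda\setminus A$. Each $j\in B$ has $x_j-y_j>M$, so $|B|\le y_r/M$ by \eqref{eq:move}. Lemma \ref{lem:linear} and condition \eqref{eq:B} give
\[
w_r\le\Phi_r(A\cup B)\le(|B|+1)\frac M2\le\frac{y_r+M}2\le y_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By Lemma \ref{lem:half} and Corollary \ref{cor:degree}, the ideal $\bigcap_rJ_r$ contains a nonzero homogeneous polynomial of degree at most
\[
4nN\log2=(320\log2)\,n\phi<222\,n\phi.
\]
Lemma \ref{lem:orders} and Fact \ref{fact:poly}(1) now show that $222\,n\phi\,\psi-E_f$ is effective.
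\end{proof}

\end{document}
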